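\documentclass{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaa}{Theorem A$'$}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Te}{T_{\exp}}
\newcommand{\IP}{\lfloor T_{\exp}\rfloor}
\newcommand{\LO}{\mathrm{LOpen}(x^y)}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\Rel}{Rel}

\begin{document}

\title{Open induction and the real exponential field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boughattas and Ressayre \cite{BR} studied integer parts, closed under $x^y$, of models of the theory of the real exponential field. These satisfy the least element principle for open formulas in the language with $x^y$, and they asked whether that principle axiomatizes them. We show that it does not, even with finitely many further axioms. The counterexamples come from Ressayre's construction of exponential integer parts, carried out over a field of reals that is closed under solving exponential equations in one unknown but omits the solution of a system in four unknowns. The same systems show that the real exponential field does not eliminate quantifiers after adding all semialgebraic functions and all definable functions of any bounded number of variables. The results do not depend on Schanuel's conjecture.
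\end{abstract}

\section{Introduction}

\begin{defn}[Exponential field]
An \emph{exponential field} is an ordered field $R$ with an isomorphism of ordered groups $\exp:(R,+)\to(R^{>0},\cdot)$, whose inverse is written $\log$. We put $x^y=\exp(y\log x)$ for $x>0$. We also put $0^0=1$, and $0^y=0$ for $y>0$.
\end{defn}

The basic example is the real exponential field $\R_{\exp}$. Wilkie \cite{W} proved that its theory $\Te$ is model complete and o-minimal.

\begin{defn}[$x^y$-integer part]
A discretely ordered subring $Z$ of an ordered field $R$ is an \emph{integer part} if each interval $(r-1,r]$ meets $Z$. If $R$ is an exponential field and $Z^{\geq0}$ is closed under $x^y$, then $Z$ is an \emph{$x^y$-integer part}.
\end{defn}

Shepherdson \cite{S} identified the models of open induction with the non-negative parts of integer parts of real closed fields. Mourgues and Ressayre \cite{MR} constructed an integer part in each real closed field. For real closed exponential fields satisfying a growth axiom, Ressayre \cite{R} obtained one closed under $2^x$. His construction is worked out in full by D'Aquino, Knight, Kuhlmann, and Lange \cite{DKKL}.

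According to \cite{BR}, Berarducci asked how Shepherdson's criterion extends to a language with exponentiation. For the language $\{0,1,+,\cdot,<,x^y\}$ there are two theories to compare.

\begin{defn}\
\begin{enumerate}
\item $\IP$ is the set of sentences that hold in $Z^{\geq0}$ whenever $Z$ is an $x^y$-integer part of a model of $\Te$.
\item $\LO$ consists of the axioms for non-negative parts of discretely ordered rings, the equations $x^0=1$ and $x^{y+1}=x^y\cdot x$, and the least element principle for quantifier-free formulas with parameters.
\end{enumerate}
\end{defn}

Boughattas and Ressayre \cite{BR} showed that $\IP$ implies $\LO$, and they posed the converse as an open question. Kovalyov \cite{Ko1} replaced $\Te$ by a recursive subtheory $\mathsf{KTB}$. It says, with Khovanskii's bounds, that each set $\{x:\exists\bar y\ t(x,\bar y)=0\}$, for $t$ a term with parameters, is a finite union of points and intervals. He showed that $x^y$-integer parts of exponential fields satisfying $\mathsf{KTB}$ are models of open induction with $x^y$, and he too left the converse open. Exact analogues of Shepherdson's theorem are known for weaker classes of fields; see \cite{BR,Ko1} and Je\v{r}\'abek \cite{J}. For recent work on conservativity, and on a fragment of the universal theory of $\R_{\exp}$, see \cite{Ko2,Ko3}.

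We answer both questions in the negative, using the following sentences.

\begin{defn}[The sentence $\sigma_m$]
The sentence $\sigma_m$ says the following. Suppose $N>0$, and $A_{ij},B_i$ $(1\leq i,j\leq m)$ satisfy $N\leq B_i$ and $B_i+\sum_jA_{ij}\leq2N$. Then there are $X_1,\dots,X_m\leq N$ such that, for all $i$,
\begin{equation}\label{E:sigma}
\begin{split}
2^{X_i}N^{2N}&\leq\Big(B_iN+\sum_jA_{ij}(X_j+1)\Big)^N,\\
\Big(B_iN+\sum_jA_{ij}X_j\Big)^N&\leq2^{X_i+1}N^{2N}.
\end{split}
\end{equation}
\end{defn}

\noindent
Thus $\sigma_m$ asserts that certain systems $2^{w_i}=b_i+\sum_ja_{ij}w_j$ have approximate solutions $w_i=X_i/N$.

\begin{thma}
The sentence $\sigma_4$ belongs to $\IP$, but it fails in some model of $\LO$. This model is not the non-negative part of an $x^y$-integer part of any model of $\Te$, or of any exponential field satisfying $\mathsf{KTB}$.
\end{thma}

The gap cannot be closed by finitely many axioms, and there is a similar gap for fields.

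\begin{thmb}
The theory $\IP$ is not finitely axiomatizable over $\LO$. The theory $\Te$ is not finitely axiomatizable over its sentences of the form $\forall\bar x\,\exists y\,\theta$, where $y$ is a single variable and $\theta$ is quantifier-free.
\end{thmb}

\noindent
Sentences of this form include the axioms for real closed fields, and the intermediate value theorem and Rolle's theorem for exponential terms.

The systems in $\sigma_m$ also bear on quantifier elimination. Van den Dries \cite{D84} used an example of Osgood to show that $\R_{\exp}$ does not eliminate quantifiers. Gabrielov \cite{G} showed that allowing division does not help. On the other hand, there is elimination once we add $\log$ and all restricted analytic functions, of all arities \cite{DMM94}. We know of no earlier result that rules out every finite list of additional definable functions. We rule out more.

\begin{thmc}
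Let $p\geq1$. The expansion of $\R_{\exp}$ by all semialgebraic functions, and by all functions of at most $p$ variables definable in $\R_{\exp}$ with parameters, does not admit quantifier elimination.
\end{thmc}

We take two things from Ressayre's construction, in the form given in \cite{DKKL}. The first is the chain of groups that starts from the iterated logarithms of one element and ends with a group whose logarithms are exactly the purely infinite series. The second is the analysis of a new element by repeatedly taking a logarithm and subtracting the part already developed. We use these to show that a closure property of a field $k\subseteq\R$ passes to the series over $k$.

The closure property is stated in terms of the Hrushovski-style predimension that Zilber \cite{Z} and Kirby \cite{Ki1} attach to exponential fields. The closest precedent we know is \cite{Ki2}, where Kirby separates solvability in one variable from solvability of systems for algebraically closed exponential fields. The use of Ax's theorem at generic real parameters, in place of Schanuel's conjecture, goes back to Bays, Kirby, and Wilkie \cite{BKW}.

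In \S\ref{S:prelim}, we collect the results that we quote. In \S\ref{S:width}, we define the width of an extension and the notion of an $n$-closed field. In \S\ref{S:series}, we build $x^y$-integer parts and prove the Main Technical Lemma. In \S\ref{S:system}, we find $n$-closed fields of reals that omit the solution of a generic system. Theorems A and B are proved in \S\ref{S:induction}, and Theorem C in \S\ref{S:QE}.

\section{Algebraic preliminaries}\label{S:prelim}

Throughout, $R$ is a model of $\Te$, and we write $e^x$ for $\exp(x)$. We refer to \cite{D98} for basic o-minimality, including the implicit function theorem. Since $\Te$ has definable Skolem functions, definably closed subsets of $R$ are elementary substructures. By model completeness, each formula is equivalent to one of the form $\exists\bar v\,\chi(\bar x,\bar v,e^{\bar v})$, with $\chi$ semialgebraic.

\begin{defn}[Khovanskii point]
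A tuple $\bar w\in R^N$ is a \emph{Khovanskii point} over a subfield $F$ if it is a non-singular solution of a system of $N$ equations $p_i(\bar v,e^{\bar v})=0$, where the $p_i$ are polynomials over $F$.
\end{defn}

\begin{thm}[Wilkie \cite{W}; Jones--Wilkie {\cite[\S4]{JW}}]\label{T:dcl}
Each finite tuple from the definable closure of a subfield $F\subseteq R$ extends to a Khovanskii point over $F$.
\end{thm}

\begin{thm}[Ax {\cite[Theorem 3]{Ax}}]\label{T:Ax}
Let $\Delta$ be a set of derivations of a field of characteristic $0$, with common kernel $C$. Let $z_1,\dots,z_s$ be $\Q$-linearly independent modulo $C$. Let $y_1,\dots,y_s$ be non-zero, with $Dy_i=y_iDz_i$ for all $D\in\Delta$. Then
\[\td(C(\bar z,\bar y)/C)\geq s+\operatorname{rank}(Dz_i)_{D\in\Delta,\,i\leq s}.\]
\end{thm}

\subsection{Predimension}

A \emph{subspace} is a $\Q$-linear subspace of $R$, and $\spn{\bar z}$ is the $\Q$-span of $\bar z$. An extension $V\subseteq W$ of subspaces is \emph{finite} if $\dim(W/V)$ is finite.

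\begin{defn}[Predimension]
For a subspace $V$, let $F(V)$ be the real closure in $R$ of the field generated by $V$ and $e^V$. For a finite extension $V\subseteq W$, let
\[\delta(W/V)=\td(F(W)/F(V))-\dim(W/V).\]
\end{defn}

\begin{lem}\label{L:delta}
Let $X,X'$ be finite extensions of $V$.
\begin{enumerate}
\item If $X\subseteq X'$, then $\delta(X'/V)=\delta(X'/X)+\delta(X/V)$.
\item $\delta(X\cap X'/V)+\delta(X+X'/V)\leq\delta(X/V)+\delta(X'/V)$.
\item For all $z$, we have $\delta(V+\spn z/V)\leq1$. If $z$ or $e^z$ lies in $F(V)$, then $\delta(V+\spn z/V)\leq0$.
\item If $\bar w$ is a Khovanskii point over $F(V)$, then $\delta(V+\spn{\bar w}/V)\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Statements 1 and 3 are clear. For Statement 2, note that $\td(F(X+X')/F(X'))\leq\td(F(X)/F(X\cap X'))$, while the corresponding linear dimensions are equal.

For Statement 4, let $W=V+\spn{\bar w}$, and let $D$ be a derivation of $F(W)$ over $F(V)$. The map $z\mapsto De^z/e^z-Dz$ is $\Q$-linear on $W$ and vanishes on $V$. So its vanishing on $W$ amounts to $\dim(W/V)$ linear conditions on $D$. If these hold, then $D\bar w=0$ by non-singularity, and so $D=0$. The derivations of $F(W)$ over $F(V)$ form a space of dimension $\td(F(W)/F(V))$, so this number is at most $\dim(W/V)$.
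\end{proof}

Let $C$ be a countable elementary substructure of $\R_{\exp}$. For $U\subseteq\R$, let $\rk(U)$ be the size of a maximal subset of $U$ that is independent over $C$ in the sense of definable closure.

\begin{lem}\label{L:rank}
If $U\subseteq\R$ is a finite extension of $C$, then $\rk(U)\leq\delta(U/C)$.
\end{lem}

\begin{proof}
Take a basis of $\R$ over $C$ for definable closure. By \cite[Lemma 2.13]{FK}, any assignment of real values to the basis extends to a derivation of $\R$ over $C$ with $De^z=e^zDz$ for all $z$. Any independent set extends to a basis. So the set $\Delta$ of all such derivations has common kernel $C$, and has rank at least $\rk(U)$ on $U$. Now apply Theorem \ref{T:Ax} to a linear basis of $U$ over $C$.
\end{proof}

\section{Width}\label{S:width}

Evaluating a term at one unknown never raises the predimension above $1$, however long the term is. This suggests the following measure.

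\begin{defn}[Width]
A finite extension $V\subseteq W$ has \emph{width at most $n$} if $\delta(W/V)\leq0$ and there is a chain
\[V=V_0\subseteq V_1\subseteq\dots\subseteq V_r=W\]
with $\dim(V_{j+1}/V_j)\leq1$ and $\delta(V_j/V)\leq n$ for all $j$. A subspace is \emph{$n$-closed in $R$} if it has no proper extension of width at most $n$.
\end{defn}

\begin{lem}\label{L:closed}
If $K$ is $n$-closed in $R$, then $K$ is a real closed subfield, closed under $\exp$ and $\log$. It contains the coordinates of all Khovanskii points over $K$ of length at most $n$.
\end{lem}

\begin{proof}
By Lemma \ref{L:delta} (3), if $z$ or $e^z$ is in $F(K)$, then $z\in K$. This gives the first statement. By Lemma \ref{L:delta} (3) and (4), a Khovanskii point of length at most $n$ spans an extension of width at most $n$.
\end{proof}

We also need singular roots of terms, and points where a term is discontinuous. The next two lemmas handle these.

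\begin{lem}\label{L:open}
Let $V\subseteq W$ be finite, and let $y\in W$. Suppose that $y$ lies in no subspace $U$ with $V\subseteq U\subseteq W$ and $\delta(U/V)\leq0$. Let $\bar w$ be a tuple from $W$, and let $\chi$ be semialgebraic over $F(V)$, such that $\chi(y,\bar w,e^{\bar w})$ holds. Then $\exists\bar v\,\chi(x,\bar v,e^{\bar v})$ holds for all $x$ in a neighborhood of $y$.
\end{lem}

\begin{proof}
Let $\Delta$ be the space of derivations $D$ of $F(W)$ over $F(V)$ such that $De^z=e^zDz$ for all $z\in W$. Counting conditions as in Lemma \ref{L:delta} (4) gives $\dim\Delta\geq\delta(W/V)$. Let $U$ be the set of elements of $W$ killed by all $D\in\Delta$. Put $s=\dim(W/U)$ and $t=\td(F(W)/F(U))$.

The common kernel of $\Delta$ contains $F(U)$, and it meets $W$ in $U$. An element of $\Delta$ is determined by its values on $W$. So Theorem \ref{T:Ax} gives
\begin{equation}\label{E:trans}
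t\geq s+\dim\Delta.
\end{equation}
Therefore $\delta(W/U)\geq\delta(W/V)$; that is, $\delta(U/V)\leq0$. By hypothesis, $y\notin U$.

Choose a basis $z_1=y,z_2,\dots,z_s$ of $W$ over $U$. The derivations of $F(W)$ over $F(U)$ form a space of dimension $t$, in which $\Delta$ is cut out by the $s$ conditions $De^{z_i}=e^{z_i}Dz_i$. By (\ref{E:trans}), these conditions are independent. Since $y\notin U$, they remain independent when we add the condition $Dz_1=0$.

Write each $w_i$ as $c_i+\sum_jq_{ij}z_j$, with $c_i\in U$ and $q_{ij}\in\Q$. Then $e^{w_i}=e^{c_i}\prod_j(e^{z_j})^{q_{ij}}$. Substituting in $\chi$, we get a formula $\theta$, semialgebraic over $F(U)$, such that $\theta(\bar z,e^{\bar z})$ holds and $\theta(\bar x,e^{\bar x})$ implies $\exists\bar v\,\chi(x_1,\bar v,e^{\bar v})$.

The point $\pi=(\bar z,e^{\bar z})$ has transcendence degree $t$ over $F(U)$. So it lies on a semialgebraic $C^1$ manifold $M\subseteq R^{2s}$ of dimension $t$, defined over $F(U)$, on which $\theta$ holds. The tangent space of $M$ at $\pi$ is spanned by the vectors $D\pi$, for $D$ a derivation of $F(W)$ over $F(U)$. By the independence just proved, the map
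\[M\to R^{s+1},\qquad(\bar x,\bar x')\mapsto(x_1,\ x_1'-e^{x_1},\dots,x_s'-e^{x_s})\]
is a submersion at $\pi$. Its image therefore contains $(x,0,\dots,0)$ for all $x$ near $y$.
\end{proof}

We make $\log$ total by setting $\log x=0$ for $x\leq0$.

\begin{lem}\label{L:witness}
Let $\varphi(x)$ be a quantifier-free formula built from $\exp$, $\log$, and functions semialgebraic over $F(V)$. Suppose that $\varphi(y)$ holds. Then there are a chain of finite extensions $V=X_0\subseteq\dots\subseteq X_r$, a tuple $\bar w$ from $X_r$, and a formula $\chi$ semialgebraic over $F(V)$, with the following properties.
\begin{enumerate}
\item $y\in X_r$, and $\chi(y,\bar w,e^{\bar w})$ holds.
\item In $R$, $\chi(x,\bar v,e^{\bar v})$ implies $\varphi(x)$.
\item $\delta(X_j/V)\leq1$ for all $j$.
\item $\dim(X_{j+1}/X_j)\leq1$ for all $j<r$.
\end{enumerate}
Suppose instead that $\varphi$ may also contain functions of at most $p$ variables definable over an elementary substructure $C\subseteq V$, where $p\geq1$. Then the same holds with Property 4 replaced by the following.
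\begin{enumerate}
\item[$4'$.] $X_{j+1}=X_j+U_j$, where $U_j$ is a finite extension of $C$ with $\delta(U_j/C)\leq p$.
\end{enumerate}
\end{lem}

\begin{proof}
Introduce a variable for each subterm of $\varphi$. Then $\varphi$ becomes a semialgebraic condition on these variables, together with one equation $t=f(\bar s)$ for each occurrence of a non-semialgebraic function $f$. Write each such equation in the form $\exists\bar v\,\chi_f(\bar s,t,\bar v,e^{\bar v})$. For $\exp$ we use the single witness $v=s$, and for $\log$ the single witness $v=t$. Take the conjunction of the semialgebraic condition and the formulas $\chi_f$, and quantify existentially over the subterm variables. This gives $\chi$, and Property 2 holds.

Let $X_1=V+\spn y$. We go through the subterms at $x=y$, from the inside out. We keep all values computed so far in $F(X)$, and all witnesses in $X$, where $X$ is the last space chosen. A semialgebraic function requires no change. For $e^s$ we adjoin $s$, and for $\log s$ we adjoin $\log s$. By Lemma \ref{L:delta} (3), these steps do not raise the predimension over $V$. This proves the first statement.

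For the second statement, each one-dimensional step has the form in $4'$, with $U_j=C+\spn z$. Consider a $C$-definable function $f$, applied to a tuple $\bar s$ from $F(X)$ of length at most $p$. We may choose the witnesses for $\chi_f$ definable over $C(\bar s)$. By Theorem \ref{T:dcl}, they and $f(\bar s)$ are among the coordinates of a Khovanskii point $\bar w'$ over $C(\bar s)$. Put $U=C+\spn{\bar s,\bar w'}$. By Lemma \ref{L:delta} (3) and (4), we have $\delta(U/C)\leq p$ and $\delta(X+U/X)\leq0$. We take $X+U$ as the next space.
\end{proof}

\begin{prop}\label{P:boundary}
Let $K$ be $1$-closed in $R$. Let $\varphi(x)$ be a quantifier-free formula built from $\exp$, $\log$, and functions semialgebraic over $K$. Then $\varphi$ defines in $R$ a finite union of points of $K$ and intervals with endpoints in $K\cup\{\pm\infty\}$.
\end{prop}

\begin{proof}
By o-minimality, it is enough to show that no $y\notin K$ is a boundary point. Replacing $\varphi$ by its negation if necessary, we may assume $\varphi(y)$. Take $X_0,\dots,X_r$, $\bar w$, and $\chi$ from Lemma \ref{L:witness}, with $V=K$.

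Let $U$ minimize $\delta(U/K)$ among the subspaces between $K$ and $X_r$. Then $\delta(U/K)\leq0$. By Lemma \ref{L:delta} (2) and minimality,
\[\delta(U\cap X_j/K)\leq\delta(X_j/K)+\delta(U/K)-\delta(U+X_j/K)\leq1.\]
So the chain $(U\cap X_j)_j$ shows that $U$ has width at most $1$ over $K$, and hence $U=K$. Thus the minimum is $0$, and it is attained only at $K$. Lemma \ref{L:open} now shows that $\varphi$ holds on a neighborhood of $y$.
\end{proof}

\section{Integer parts closed under powers}\label{S:series}

For an ordered Abelian group $G$, written multiplicatively, $\R((G))$ is the ordered field of series $\sum r_gg$ with anti-wellordered support. We write $\lm(f)$ for the largest element of the support of $f\neq0$. A series is \emph{purely infinite} if its support lies in $G^{>1}$. The \emph{standard part} $\st(f)$ of a finite series is its constant term.

\subsection{The chain of groups}

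The following is the chain of groups from \cite[\S4]{DKKL}, with all series admitted at each stage. The resulting field is a field of exponential-logarithmic series in the sense of Kuhlmann \cite{Ku}; see also \cite{DMM01}.

Let $G_0$ be the group of finite products of rational powers of symbols $\ell_0,\ell_1,\dots$, ordered so that $\ell_i>\ell_{i+1}^n>1$ for all $i$ and all $n\geq1$. Put $\log\prod\ell_i^{q_i}=\sum q_i\ell_{i+1}$. This embeds $G_0$, as an ordered group, in $\R((G_0^{>1}))$. Given such an embedding for $G_j$, let $G_{j+1}\supseteq G_j$ be an ordered group on which $\log$ extends to an isomorphism onto $\R((G_j^{>1}))$. Let
\[G=\bigcup_jG_j,\qquad\T=\bigcup_j\R((G_j)).\]
Then $\log$ maps $G$ onto the purely infinite elements of $\T$. This is the \emph{dyadic} condition of \cite{DKKL}. For $g\in G$, $r\in\R$, and infinitesimal $\varepsilon$, we define
\[\exp(\log g+r+\varepsilon)=g\,e^r\sum_i\varepsilon^i/i!.\]

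\begin{lem}\label{L:model}
If $g\in G^{>1}$, then $\lm(\log g)<g$. The exponential field $\T$ is a model of $\Te$.
\end{lem}

\begin{proof}
The inequality is clear on $G_0$. Let $g\in G_{j+1}^{>1}$, and let $h=\lm(\log g)\in G_j^{>1}$. By induction, $\lm(\log h)<h$. So $\log h<\log g$, and $h<g$.

It follows that $e^x>x^n$ for all positive infinite $x$. For finite $x>n^2$, the same inequality follows by taking standard parts. Each $G_j$ is divisible, so $\T$ is a model of the theory of the reals with restricted analytic functions \cite[\S2]{DMM94}. On $[-1,1]$, $\exp$ agrees with the restricted exponential. By \cite[\S4]{DMM94}, any exponential field with these properties is elementarily equivalent to the reals with restricted analytic functions and $\exp$.
\end{proof}

Now fix a real closed field $k\subseteq\R$ that is closed under $\exp$ and $\log$.

\begin{defn}[$k$-series]
We define the \emph{$k$-monomials} by recursion on $j$. All elements of $G_0$ are $k$-monomials. A \emph{$k$-series} is an element of $\T$ whose coefficients lie in $k$ and whose support consists of $k$-monomials. An element of $G_{j+1}-G_j$ is a $k$-monomial if its logarithm is a $k$-series.

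We write $H$ for the set of $k$-monomials and $K$ for the set of $k$-series. We let $Z$ be the set of sums $f+z$, where $f\in K$ is purely infinite and $z\in\mathbb Z$.
\end{defn}

For all $g\in G$, we have $g\in H$ if and only if $\log g\in K$. By induction, each $H\cap G_j$ is a divisible group. So $K=\bigcup_jk((H\cap G_j))$ is a real closed field. It is closed under truncation, $\exp$, and $\log$, and the standard parts of its finite elements make up $k$.

Kovalyov \cite{Ko1} uses the analogue of the next lemma for logarithmic-exponential series with real coefficients.

\begin{lem}\label{L:IP}
$Z$ is an $x^y$-integer part of $K$.
\end{lem}

\begin{proof}
Since $K$ is closed under truncation, $Z$ is an integer part, as in \cite{MR}. Let $a,b\in Z^{\geq0}$. If $b$ is finite or $a\leq1$, then clearly $a^b\in Z$. Suppose $a\geq2$ and $b$ is infinite. Let $\Theta$ be the convex subgroup of $G$ generated by $\lm(ab)$. The elements of $\T$ with support in $\Theta$ form a field $\T_\Theta$, which contains $a$ and $b$.

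Write $a=rg(1+\varepsilon)$, with $g=\lm(a)$ and $r\in\R$. By Lemma \ref{L:model}, the support of $\log g$ lies between $1$ and $g$. Therefore $\log a=\log g+\log r+\log(1+\varepsilon)$ is in $\T_\Theta$, and so is $b\log a$. Write $b\log a=\log h+f$, with $h\in G$ and $f\in\T_\Theta$ finite. Then $a^b=he^f$, and $e^f\in\T_\Theta$.

For each $n$, the element $b\log a-n\log(ab)=(b-n)\log a-n\log b$ is positive and infinite. Hence $h>\Theta$. The support of $a^b$ lies in $h\Theta\subseteq G^{>1}$, so $a^b$ is a purely infinite element of $K$.
\end{proof}

\subsection{Lifting closure from the coefficients}

\begin{prop}[Main Technical Lemma]\label{P:main}
If $k$ is $n$-closed in $\R$, then $K$ is $n$-closed in $\T$.
\end{prop}

The proof uses two lemmas. The first is Ressayre's descent by logarithms.

\begin{lem}\label{L:descent}
Let $K'$ be a field with $K\subseteq K'\subseteq\T$, closed under $\log$. If all finite elements of $K'$ have standard part in $k$, then $K'=K$.
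\end{lem}

\begin{proof}
Call a non-zero term $rg$ \emph{new} if $r\notin k$ or $g\notin H$. Suppose $f\in K'-K$, and let $rg$ be its first new term. Subtracting the earlier terms, whose sum is in $K$, we get an element of $K'$ with leading term $rg$. If $g\in H$, then dividing by $g$ shows that $r\in k$, a contradiction. So the monomial of the first new term is outside $H$, and it is the leading monomial of an element of $K'$.

Suppose $K'\neq K$. Take $j$ least such that some $y\in K'$ has leading monomial $g\in G_j-H$. Then $j>0$. The purely infinite part of $\log|y|\in K'$ is $\log g$, which is not in $K$. So the first new term of $\log|y|$ is a term of $\log g$, and its monomial is in $G_{j-1}$. By the first paragraph, this contradicts the choice of $j$.
\end{proof}

For a subspace $W\subseteq\T$, let $\overline W$ be the set of standard parts of its finite elements.

\begin{lem}\label{L:residue}
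If $W\subseteq\T$ is a finite extension of $K$, then $\delta(\overline W/k)\leq\delta(W/K)$.
\end{lem}

\begin{proof}
Let $W_1$ be spanned by $K$ and the infinitesimal elements of $W$. Let $W_2$ be spanned by $K$ and the finite elements of $W$. Taking standard parts gives $W_2/W_1\cong\overline W/k$. Choose a basis $\varepsilon_1,\dots,\varepsilon_s$ of $W_1$ over $K$ consisting of infinitesimals, and a basis $w_1,\dots,w_c$ of $W$ over $W_2$. Put $d=\td(F(\overline W)/k)$. It is enough to prove that
\begin{equation}\label{E:count}
\td(F(W)/K)\geq s+c+d.
\end{equation}

Choose finite $f_1,\dots,f_d\in F(W)$ whose standard parts are algebraically independent over $k$. The monomials $g_i=\lm(e^{w_i})$ are independent in the $\Q$-vector space $G/H$. Indeed, if $w\in W$ and $\lm(e^w)=h\in H$, then $\log h\in K$ and $w-\log h$ is finite, so $w\in W_2$.

Let $\Delta$ consist of the following derivations of $\T$:
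\[D_\partial\Big(\sum r_gg\Big)=\sum(\partial r_g)g,\qquad D_\lambda\Big(\sum r_gg\Big)=\sum\lambda(g)r_gg.\]
Here $\partial$ ranges over the derivations of $\R$ over $k$, and $\lambda$ over the homomorphisms $G\to\Q$ that vanish on $H$. The common kernel of $\Delta$ is $K$. These derivations act term by term. So they do not enlarge supports, and they satisfy $De^\varepsilon=e^\varepsilon D\varepsilon$ for infinitesimal $\varepsilon$.

Take $\partial_1,\dots,\partial_d$ dual to the $\st(f_i)$, and $\lambda_1,\dots,\lambda_c$ dual to the $g_i$. Form the square matrix with one row
\[(Df_1,\dots,Df_d,\ De^{w_1}/e^{w_1},\dots,De^{w_c}/e^{w_c})\]
for each of the derivations $D_{\partial_i}$ and $D_{\lambda_i}$. Its entries are finite, and its standard part has the form $\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$. So it is invertible. Hence the restrictions to $F(W)$ of the members of $\Delta$ span a $\T$-vector space $\mathcal E$ of dimension at least $c+d$.

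Let $\rho$ be the rank of $(D\varepsilon_i)_{D\in\Delta,\,i\leq s}$. By Theorem \ref{T:Ax},
\[\td(F(W_1)/K)\geq s+\rho.\]
The elements of $\mathcal E$ that kill all $\varepsilon_i$ form a subspace of codimension $\rho$, and they vanish on $F(W_1)$. Therefore
\[\td(F(W)/F(W_1))\geq c+d-\rho.\]
Adding the two inequalities gives (\ref{E:count}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Let $W$ have width at most $n$ over $K$, witnessed by a chain $(V_j)_j$. Then $\dim(\overline V_{j+1}/\overline V_j)\leq1$. By Lemma \ref{L:residue}, the chain $(\overline V_j)_j$ shows that $\overline W$ has width at most $n$ over $k$. Thus $\overline W=k$ for every such $W$.

If $f$ or $e^f$ lies in $F(W)$, then $W+\spn f$ again has width at most $n$ over $K$, by Lemma \ref{L:delta} (3). Let $K'$ be the union of all spaces obtained from $W$ by finitely many steps of this kind. Then $K'$ is a field containing $W$ and closed under $\log$. By the first paragraph, its finite elements have standard part in $k$. Lemma \ref{L:descent} gives $K'=K$, so $W=K$.
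\end{proof}

\section{A generic system}\label{S:system}

In this section, we work in $\R_{\exp}$. Fix $m\geq1$. Let $\Omega_m$ be the set of pairs $(a,b)$, where $a$ is an $m\times m$ matrix with positive entries and row sums less than $1/2$, and $b\in(1,3/2)^m$. Consider the system
\begin{equation}\label{E:system}
e^{u_i}=b_i+\sum_ja_{ij}u_j\qquad(1\leq i\leq m).
\end{equation}
For $(a,b)\in\Omega_m$, the map $u\mapsto(\log(b_i+\sum_ja_{ij}u_j))_i$ is a contraction of $[0,\log2]^m$ into itself. So (\ref{E:system}) has exactly one solution $u=u(a,b)$ in this box.

Fix a countable elementary substructure $C$ of $\R_{\exp}$, and a point $(a,b)\in\Omega_m$ whose $m^2+m$ coordinates are independent over $C$ for definable closure. Such points are dense in $\Omega_m$. Let $u=u(a,b)$, and put
\[P=\spn{u_1,\dots,u_m},\qquad Y=(e^{-u_i}a_{ij})_{i,j}.\]
Since $b$ is definable from $(a,u)$, the coordinates of $(a,u)$ are also independent over $C$. Since $a$ is definable from $(Y,u)$, the same is true of $(Y,u)$. In particular, $\dim P=m$ and $\rk(Y)=m^2$.

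\begin{defn}[Good subspace]
A subspace $V\subseteq\R$ is \emph{good} if
\begin{enumerate}
\item $V$ contains $C$ and the coordinates of $a$ and $b$,
\item $\delta(W/V)\geq0$ for all finite extensions $W$ of $V$, and
\item $V\cap P=\{0\}$.
\end{enumerate}
\end{defn}

\begin{lem}\label{L:base}
The subspace $V=C+\spn{a,b}$ is good.
\end{lem}

\begin{proof}
We have $\delta(V/C)\leq m^2+m$ by Lemma \ref{L:delta} (3). For a finite extension $W$ of $V$, we have $\delta(W/C)\geq m^2+m$ by Lemma \ref{L:rank}. This gives Condition 2.

Applied to $C+\spn{a,u}$, Lemma \ref{L:rank} shows that the coordinates of $a$ and $u$, together with their exponentials, are algebraically independent over $C$. By (\ref{E:system}), the coordinates of $a$, $u$, and $b$ are then algebraically independent over $C$. This gives Condition 3.
\end{proof}

Let $V$ be good. By Conditions 2 and 3, $\td(F(V+P)/F(V))\geq m$. By (\ref{E:system}), the field $F(V+P)$ is algebraic over $F(V)(u)$. So $\delta(V+P/V)=0$, and the $u_i$ are algebraically independent over $F(V)$. In the space of K\"ahler differentials of $\R$ over $F(V)$, the $du_i$ are therefore linearly independent, and (\ref{E:system}) gives
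\begin{equation}\label{E:forms}
de^{u_i}/e^{u_i}=\sum_jY_{ij}\,du_j.
\end{equation}

\begin{lem}\label{L:split}
Let $V$ be good, let $X$ be a finite extension of $V$, and let $s=\dim(X\cap P)$. Then $\min(s,m-s)\leq\delta(X/V)$.
\end{lem}

\begin{proof}
Let $B=X\cap P$, with basis $Mu$, where $M$ is a rational $s\times m$ matrix of rank $s$. By (\ref{E:forms}), $\td(F(V+B)/F(V))$ is the rank of the matrix with row blocks $M$ and $MY$. As $Y'$ ranges over the rational $m\times m$ matrices, $MY'$ ranges over all rational $s\times m$ matrices. So for some $Y'$, the blocks $M$ and $MY'$ together have rank $\min(2s,m)$. The entries of $Y$ are algebraically independent over $\Q$, so the same holds for $Y$. Thus $\delta(V+B/V)=\min(s,m-s)$.

Since $X\cap(V+P)=V+B$, Lemma \ref{L:delta} (2) gives
\[\delta(V+B/V)+\delta(X+P/V)\leq\delta(X/V)+\delta(V+P/V)=\delta(X/V).\]
The second term on the left is non-negative, because $V$ is good.
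\end{proof}

\begin{prop}\label{P:reals}
If $m=2n+2$, then there is an $n$-closed subfield $k$ of $\R$ that contains the coordinates of $a$ and $b$, but not $u_1$.
\end{prop}

\begin{proof}
The union of a chain of good subspaces is good. For Condition 2, note that the linear dimension and the transcendence degree contributed by a fixed finite tuple both stabilize along the chain. So, by Lemma \ref{L:base} and Zorn's Lemma, there is a maximal good subspace $k$.

Let $W$ have width at most $n$ over $k$, witnessed by a chain $(V_j)_j$. Then $\delta(W/k)=0$, so $W$ satisfies Conditions 1 and 2. The number $\dim(V_j\cap P)$ starts at $0$ and grows by at most $1$ at each step. By Lemma \ref{L:split}, it never equals $n+1$. Hence $\dim(W\cap P)\leq n<m$. Applying Lemma \ref{L:split} to $W$ itself, we get $W\cap P=\{0\}$. So $W$ is good, and $W=k$.

Thus $k$ is $n$-closed. It is a field by Lemma \ref{L:closed}, and $u_1\notin k$ by Condition 3.
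\end{proof}

\section{Open induction}\label{S:induction}

We first check that the sentences $\sigma_m$ hold where they should. The argument is the Knaster--Tarski proof of the existence of fixed points.

\begin{lem}\label{L:true}
Let $E$ be an exponential field in which each non-empty bounded subset defined by an existential formula with parameters has a supremum. If $Z$ is an $x^y$-integer part of $E$, then $Z^{\geq0}$ satisfies $\sigma_m$ for all $m$.
\end{lem}

\begin{proof}
Given $N$, $A_{ij}$, and $B_i$ as in $\sigma_m$, define $\Phi$ on $[0,1]^m$ by
\[2^{\Phi_i(w)}=\Big(B_i+\sum_jA_{ij}w_j\Big)\Big/N.\]
Then $\Phi$ maps $[0,1]^m$ into itself, and it is monotone for the coordinatewise order. The set $S=\{w\in[0,1]^m:w\leq\Phi(w)\}$ contains $0$ and is existentially definable. Let $w^*_i$ be the supremum of its $i$th projection.

For $w\in S$, we have $w\leq\Phi(w)\leq\Phi(w^*)$. So $w^*\leq\Phi(w^*)$. By monotonicity, $\Phi(w^*)\in S$, and hence $\Phi(w^*)=w^*$. Take $X_i\in Z$ with $X_i\leq Nw_i^*<X_i+1$. Then $0\leq X_i\leq N$, and
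\begin{equation}\label{E:approx}
2^{X_i/N}\leq\frac{B_iN+\sum_jA_{ij}(X_j+1)}{N^2},\qquad
\frac{B_iN+\sum_jA_{ij}X_j}{N^2}\leq2^{(X_i+1)/N}.
\end{equation}
Raising these inequalities to the power $N$ gives (\ref{E:sigma}).
\end{proof}

The hypothesis of Lemma \ref{L:true} holds in models of $\Te$, by o-minimality. It also holds in exponential fields satisfying $\mathsf{KTB}$. There, positive elements are squares, so every existential formula is equivalent to one of the form $\exists\bar y\ t(x,\bar y)=0$. Theorem A is therefore a consequence of the case $n=1$ of the following statement.

\begin{thmaa}
For each $n\geq1$, there are an $n$-closed subfield $K_n$ of $\T$ and an $x^y$-integer part $Z_n$ of $K_n$ such that $Z_n^{\geq0}$ satisfies $\LO$ but not $\sigma_{2n+2}$.
\end{thmaa}

\begin{proof}
Let $m=2n+2$, and take $a$, $b$, $u$, and $k$ as in Proposition \ref{P:reals}. By Lemma \ref{L:closed}, $k$ is real closed and closed under $\exp$ and $\log$. Let $K_n$ and $Z_n$ be the field and the ring built over $k$ in \S\ref{S:series}. By Proposition \ref{P:main}, $K_n$ is $n$-closed in $\T$, and so it is $1$-closed. By Lemma \ref{L:IP}, $Z_n$ is an $x^y$-integer part of $K_n$.

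Let $\varphi(x)$ be a quantifier-free formula of the language with $x^y$, with parameters in $Z_n^{\geq0}$. The function $x^y$ is a composition of $\exp$, $\log$, and semialgebraic functions. By Proposition \ref{P:boundary}, $\varphi(x)\wedge x\geq0$ defines in $\T$ a finite union of points and intervals whose left endpoints lie in $K_n$. Suppose that one of these pieces meets $Z_n$. Let $c$ be its left endpoint, and take $z\in Z_n$ with $z\leq c<z+1$. Then the least element of $Z_n$ in the piece is $z$ or $z+1$. This proves the least element principle, and the other axioms of $\LO$ are clear.

Now put
\[N=\ell_0,\qquad A_{ij}=(\log2)\,a_{ij}\,\ell_0,\qquad B_i=b_i\,\ell_0.\]
These are positive elements of $Z_n$, and they satisfy the hypotheses of $\sigma_m$. Suppose that $X_1,\dots,X_m\in Z_n\cap[0,N]$ satisfy (\ref{E:sigma}). Then (\ref{E:approx}) holds in $\T$. Let $w_i=\st(X_i/N)$, which is in $k\cap[0,1]$. Taking standard parts in (\ref{E:approx}), we get
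\[2^{w_i}=b_i+\sum_ja_{ij}(\log2)w_j.\]
So $(\log2)w$ is a solution of (\ref{E:system}) in $[0,\log2]^m$, and it must equal $u$. Then $u_1\in k$, a contradiction.
\end{proof}

The proof gives the least element principle also for open formulas that involve subtraction, division, $\exp$, $\log$, and semialgebraic functions, evaluated in $K_n$. So Theorem A does not depend on which of these operations are allowed in open formulas.

\begin{proof}[Proof of Theorem B]
Fix a non-principal ultrafilter on the positive integers. Let $\T^*$ be the ultrapower of $\T$, and let $K^*$ and $Z^*$ be the ultraproducts of the $K_n$ and the $Z_n$. By Lemma \ref{L:closed} and \L o\'s's theorem, $K^*$ contains the coordinates of every Khovanskii point over $K^*$ in $\T^*$. By Theorem \ref{T:dcl}, $K^*$ is definably closed in $\T^*$. So $K^*$ is a model of $\Te$, and $Z^*$ is an $x^y$-integer part of it.

It follows that each finite subset of $\IP$ holds in some $Z_n^{\geq0}$. This structure satisfies $\LO$, but not the sentence $\sigma_{2n+2}$ of $\IP$. This proves the first statement.

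In the same way, each finite subset of $\Te$ holds in some $K_n$. By Lemma \ref{L:true}, no $K_n$ is a model of $\Te$. However, Proposition \ref{P:boundary} shows that each non-empty subset of $\T$ defined by a quantifier-free formula over $K_n$ meets $K_n$. So $K_n$ satisfies all sentences of $\Te$ of the form $\forall\bar x\,\exists y\,\theta$. This proves the second statement.
\end{proof}

\section{Elimination with functions of bounded arity}\label{S:QE}

A single definable function of few variables may hide an extension of large width. So for Theorem C we must allow the larger steps of Lemma \ref{L:witness} ($4'$). We keep the notation of \S\ref{S:system}. The next lemma says that such a step cannot absorb $P$. Its proof ends with the familiar dimension count showing that a generic matrix is not a low-rank perturbation of a matrix that depends on few parameters.

\begin{lem}\label{L:block}
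Let $V$ be good. Let $X$ be a finite extension of $V$ with $\delta(X/V)\leq1$ and $\dim(X\cap P)\leq1$. Let $U$ be a finite extension of $C$ with $\delta(U/C)\leq q$. If $m\geq2q+5$, then $P\not\subseteq X+U$.
\end{lem}

\begin{proof}
For $z\in\R^m$ and a subspace $S$, let $\Rel(z/S)$ be the space of all $(\lambda,\mu)\in\R^m\times\R^m$ such that
\[\sum_i\lambda_i\,dz_i+\sum_i\mu_i\,de^{z_i}/e^{z_i}=0\]
in the K\"ahler differentials of $\R$ over $F(S)$. This space has codimension $\td(F(S+\spn z)/F(S))$, and it has a basis with coordinates in $F(S+\spn z)$. It increases with $S$, and it depends on $z$ only modulo $S$.

Suppose that $P\subseteq X+U$. Choose $z_i\in U$ with $u_i-z_i\in X$. Put $U_0=U\cap X$, and
\[L=\Rel(u/X)=\Rel(z/X),\qquad L_1=\Rel(u/V),\qquad L_2=\Rel(z/U_0).\]
Both $L_1$ and $L_2$ lie in $L$, and $L_2$ is defined over $F(U)$. By (\ref{E:forms}),
\[L_1=\{(-\mu Y,\mu):\mu\in\R^m\}.\]

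Since $V$ is good and $\delta(X/V)\leq1$, every finite extension $X'$ of $X$ satisfies $\delta(X'/X)\geq-1$. Taking $X'=X+P$, we get $\td(F(X+P)/F(X))\geq m-2$. Hence $\dim L_2\leq\dim L\leq m+2$.

Next, $\td(F(U)/F(U_0+\spn z))\geq\td(F(X+U)/F(X+\spn z))$. Therefore
\begin{align*}
\dim L-\dim L_2&=\td(F(U_0+\spn z)/F(U_0))-\td(F(X+\spn z)/F(X))\\
&\leq\td(F(U)/F(U_0))-\td(F(X+U)/F(X))\\
&=\delta(U/U_0)-\delta(X+U/X)\\
&\leq q+1.
\end{align*}
In the last step, we used $\delta(U_0/C)\geq0$, which holds by Lemma \ref{L:rank}. So $L_1\cap L_2$ contains a subspace $L_0$ of dimension $m-q-1$.

The Grassmannian of $(m-q-1)$-dimensional subspaces of $L_2$ is defined over $F(U)$ and has dimension at most $m(q+3)$. The Grassmannian of $m$-dimensional subspaces of $\R^{2m}$ that contain $L_0$ has dimension $m(q+1)$. Thus $L_1$ is defined over a field of transcendence degree at most $m(2q+4)$ over $F(U)$. This field contains the entries of $Y$. By Lemma \ref{L:rank},
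\[m^2=\rk(Y)\leq\rk(U)+m(2q+4)\leq q+m(2q+4).\]
This is false for $m\geq2q+5$.
\end{proof}

Theorem C follows from the next statement, since the function $u_1(a,b)$ is definable in $\R_{\exp}$.

\begin{thm}\label{T:QE}
Let $p\geq1$ and $m=2p+7$. Let $O$ be a non-empty open subset of $\Omega_m$. Then the graph of $u_1$ over $O$ is not defined by any quantifier-free formula built from semialgebraic functions and functions of at most $p$ variables definable in $\R_{\exp}$ with parameters. In particular, $u_1$ is not a composition of such functions on $O$.
\end{thm}

\begin{proof}
Suppose that $\varphi(x,a,b)$ is such a formula. Let $C$ be a countable elementary substructure of $\R_{\exp}$ over which all functions in $\varphi$ are defined. Choose $(a,b)\in O$ independent over $C$, and let $V=C+\spn{a,b}$. This subspace is good, by Lemma \ref{L:base}.

Apply the second part of Lemma \ref{L:witness} to $\varphi(x,a,b)$ and $y=u_1$. We get a chain $V=X_0\subseteq\dots\subseteq X_r$ with $\delta(X_j/V)\leq1$ and $X_{j+1}=X_j+U_j$, where $\delta(U_j/C)\leq p$. The formula $\varphi(x,a,b)$ has $u_1$ as its only solution. So, by Lemma \ref{L:open}, $u_1$ lies in some $W$ with $V\subseteq W\subseteq X_r$ and $\delta(W/V)\leq0$. Since $W\cap P\neq\{0\}$, Lemma \ref{L:split} gives $P\subseteq W\subseteq X_r$.

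By Lemma \ref{L:split} again, each $X_j\cap P$ has dimension at most $1$ or at least $m-1$. So there is some $j$ with $\dim(X_j\cap P)\leq1$ and $\dim(X_{j+1}\cap P)\geq m-1$. Choose $z\in P$ with $P\subseteq X_{j+1}+\spn z$, and put $U=U_j+\spn z$. Then $P\subseteq X_j+U$ and $\delta(U/C)\leq p+1$. This contradicts Lemma \ref{L:block}, with $q=p+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, On Schanuel's conjectures, \emph{Ann. of Math.} 93 (1971), 252--268.

\bibitem{BKW} M. Bays, J. Kirby, and A. J. Wilkie, A Schanuel property for exponentially transcendental powers, \emph{Bull. London Math. Soc.} 42 (2010), 917--922.

\bibitem{BR} S. Boughattas and J.-P. Ressayre, Arithmetization of the field of reals with exponentiation, extended abstract, \emph{RAIRO Theor. Inform. Appl.} 42 (2008), 105--119.

\bibitem{DKKL} P. D'Aquino, J. F. Knight, S. Kuhlmann, and K. Lange, Real closed exponential fields, \emph{Fund. Math.} 219 (2012), 163--190.

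\bibitem{D84} L. van den Dries, Remarks on Tarski's problem concerning $(\R,+,\cdot,\exp)$, in \emph{Logic Colloquium '82}, North-Holland, 1984, 97--121.

\bibitem{D98} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{DMM94} L. van den Dries, A. Macintyre, and D. Marker, The elementary theory of restricted analytic fields with exponentiation, \emph{Ann. of Math.} 140 (1994), 183--205.

\bibitem{DMM01} L. van den Dries, A. Macintyre, and D. Marker, Logarithmic-exponential series, \emph{Ann. Pure Appl. Logic} 111 (2001), 61--113.

\bibitem{FK} A. Fornasiero and E. Kaplan, Generic derivations on o-minimal structures, \emph{J. Math. Log.} 21 (2021); arXiv:1905.07298.

\bibitem{G} A. Gabrielov, Counterexamples to quantifier elimination for fewnomial and exponential expressions, \emph{Mosc. Math. J.} 7 (2007), 453--460.

\bibitem{J} E. Je\v{r}\'abek, On the theory of exponential integer parts, arXiv:2404.06888.

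\bibitem{JW} G. O. Jones and A. J. Wilkie, Locally polynomially bounded structures, \emph{Bull. London Math. Soc.} 40 (2008), 239--248.

\bibitem{Ki1} J. Kirby, Exponential algebraicity in exponential fields, \emph{Bull. London Math. Soc.} 42 (2010), 879--890.

\bibitem{Ki2} J. Kirby, Finitely presented exponential fields, \emph{Algebra Number Theory} 7 (2013), 943--980.

\bibitem{Ko1} K. Kovalyov, Analogues of Shepherdson's Theorem for a language with exponentiation, arXiv:2306.02012.

\bibitem{Ko2} K. Kovalyov, Some conservativity results for weak arithmetic theories in a language with exponentiation, arXiv:2611.32205.

\bibitem{Ko3} K. Kovalyov, On a fragment of the universal theory of the real exponential field and $x^y$-integer parts of its models, arXiv:2612.01938.

\bibitem{Ku} S. Kuhlmann, \emph{Ordered Exponential Fields}, Fields Institute Monographs 12, American Mathematical Society, 2000.

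\bibitem{MR} M.-H. Mourgues and J.-P. Ressayre, Every real closed field has an integer part, \emph{J. Symbolic Logic} 58 (1993), 641--647.

\bibitem{R} J.-P. Ressayre, Integer parts of real closed exponential fields, in \emph{Arithmetic, Proof Theory, and Computational Complexity}, Oxford University Press, 1993, 278--288.

\bibitem{S} J. C. Shepherdson, A non-standard model for a free variable fragment of number theory, \emph{Bull. Acad. Polon. Sci.} 12 (1964), 79--86.

\bibitem{W} A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, \emph{J. Amer. Math. Soc.} 9 (1996), 1051--1094.

\bibitem{Z} B. Zilber, Pseudo-exponentiation on algebraically closed fields of characteristic zero, \emph{Ann. Pure Appl. Logic} 132 (2005), 67--95.

\end{thebibliography}

\end{document}
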